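\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Edmonds' branching theorem for digraphs with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Edmonds' branching theorem, a finite digraph has $k$ edge-disjoint spanning arborescences rooted at $r$ as soon as every vertex can be reached from $r$ by $k$ edge-disjoint paths. For infinite digraphs this is false. We show that it becomes true for all digraphs, of any cardinality, if the arborescences may pass through the ends that B\"urger and Melcher introduced for digraphs. Our topological arborescences contain no circles, so they reach every vertex along a unique directed arc.

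As consequences we obtain ordinary arborescences whenever no end has arbitrarily small neighbourhoods of finite in-degree, and a topological packing theorem for $2k$-edge-connected graphs that need not be locally finite or countable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Ends and packing theorems}
Many theorems about finite graphs are false for infinite graphs, but become true again once paths may run through the ends of the graph. A standard example is the tree-packing theorem of Nash-Williams and Tutte. Oxley~\cite{Oxley} showed that it fails for locally finite graphs $G$. It holds, however, for the topological spanning trees in the compactification $|G|$ of $G$ by its ends; see \cite{DK} and \cite[Chapter~8]{Diestel}.

B\"urger and Melcher \cite{BM1,BM2,BM3} developed a theory of ends for digraphs in order to make such extensions possible in the directed setting. They associate a space $|D|$ with every digraph $D$, and they extend to it the classical results on Euler tours and closed Hamilton walks. Melcher~\cite{Melcher} added the Hamiltonicity theorems for tournaments. We show that these ends also repair the directed counterpart of the tree-packing theorem, and that they do so for all digraphs.

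A digraph is \emph{$k$-edge-connected from} a vertex $r$ if every non-empty vertex set that avoids $r$ is entered by at least $k$ edges. Edmonds' branching theorem~\cite{Edmonds} says that a finite digraph has this property if and only if it has $k$ edge-disjoint spanning arborescences rooted at $r$. Aharoni and Thomassen~\cite{AT} showed that in infinite digraphs, even locally finite ones, no finite connectivity forces two such arborescences.

There have been two responses to this. One is to forbid infinite paths. Edmonds' theorem holds for digraphs without reverse rays, by an unpublished result of Thomassen reported in~\cite{Joo}, and for digraphs without rays, by a theorem of Jo\'o~\cite{Joo}. Both results also allow prescribed sets of roots. The other response, due to Gollin and Heuer~\cite{GH}, is to use the ends of the underlying undirected graph. For locally finite digraphs they show by compactness that Edmonds' condition for the finite cuts yields a packing of `pseudo-arborescences'. They also show that these need not be trees: their closures can contain circles, and they can reach a vertex along several directed arcs.

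\subsection*{This paper.}
We begin with the definitions needed to state our results; details follow in Section~\ref{sec:prelim}. Following~\cite{BM1}, a directed ray in $D$ is \emph{solid} if, whichever finite vertex set $X$ we delete, it eventually stays in one strong component of $D-X$. An \emph{end} $\omega$ is a class of solid rays that choose the same strong component for every $X$, and this component is denoted by $C(X,\omega)$. We call $\omega$ \emph{finitely entered} if every finite vertex set is contained in a finite set $X$ for which only finitely many edges enter $C(X,\omega)$.

A \emph{spanning subspace} of $|D|$ consists of all the vertices, some edges and some ends of $D$. It is a \emph{topological spanning arborescence rooted at $r$} if it contains no circle, of any orientation, and contains a directed arc from $r$ to each of its other vertices and to each of its ends. These arcs are then unique. Here is our main result, in which $k$ is a positive integer, as everywhere in this paper.

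\begin{customthm}{\ref{thm:main}}
For any digraph $D$ and any vertex $r$ of $D$ the following assertions are equivalent:
\begin{enumerate}
\item $D$ is $k$-edge-connected from $r$;
\item $|D|$ contains $k$ edge-disjoint topological spanning arborescences rooted at~$r$.
\end{enumerate}
Moreover, the arborescences can be chosen so that they all contain the same ends, and each of these ends is finitely entered.
\end{customthm}

No assumption is made on the cardinality, the degrees or the rays of $D$, and $|D|$ need not be compact.

Passing through ends can be necessary even if there is only one end. Consider the digraph with vertices $r$ and $a_n,b_n,w_n$ for $n\in\N$, whose edge set is the union of
\[
\{ra_0\}\cup\{a_na_{n+1},\,a_{n+1}w_n,\,b_{n+1}b_n\mid n\in\N\}
\]
and
\[
\{rb_0\}\cup\{b_nw_n,\,w_nb_{n+1},\,b_na_n\mid n\in\N\}.
\]
The sets $S_n=\{a_m,b_m,w_m\mid m\ge n\}$ are strongly connected, so the digraph has a single end. Together with this end, each of the two edge sets forms a topological spanning arborescence. The first reaches $b_0$ by running out to the end along the $a_n$ and back along the $b_n$. Now suppose that there are two edge-disjoint ordinary spanning arborescences. Each contains exactly one of the two edges that enter $S_n$, for every $n$. In the one that contains $ra_0$, the path from $r$ to $b_0$ begins with $ra_0a_1$. Once it has used $a_{n-1}a_n$, it cannot use $w_{n-1}b_n$, which is the only edge leaving $w_{n-1}$. So it has to continue with $a_na_{n+1}$, and it never reaches $b_0$.

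The `moreover' part of Theorem~\ref{thm:main} shows which ends are responsible when the ordinary theorem fails:

\begin{customcor}{A}
If a digraph is $k$-edge-connected from $r$ and has no finitely entered end, then it has $k$ edge-disjoint ordinary spanning arborescences rooted at $r$.
\end{customcor}

\noindent A digraph that has an end contains both a ray and a reverse ray \cite[Lemma~3.5]{BM1}. Hence Corollary~A includes the theorems of Thomassen and of Jo\'o for a single root.

Theorem~\ref{thm:main} also has a consequence for undirected graphs. We derive it with the help of the recent orientation theorem of Assem, Mahmoud and Miraftab~\cite{AMM}.

\begin{customcor}{B}
Every $2k$-edge-connected graph $G$, of any cardinality, has $k$ edge-disjoint spanning subgraphs such that the closure of each in $|G|$ contains an arc between any two vertices.
\end{customcor}

\noindent For locally finite graphs this follows from the topological tree-packing theorem. For countable graphs Kurkofka~\cite{Kurkofka} proved tree-packing theorems in spaces that modify $G$ by identifications or auxiliary edges. Corollary~B needs no such modification.

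In general the arborescences of Theorem~\ref{thm:main} cannot all contain every end; we give an example in Section~\ref{sec:tame}. Our second main result shows that they can for a natural class of digraphs. Call $D$ \emph{tame} if, for every finite vertex set $X$, all but finitely many edges of $D$ lie inside strong components of $D-X$. Every locally finite digraph whose edges lie on directed cycles of bounded length is tame.

\begin{customthm}{\ref{thm:tame}}
If a tame digraph $D$ is $k$-edge-connected from $r$, then $|D|$ contains $k$ edge-disjoint topological spanning arborescences rooted at $r$ each of which contains all the ends of $D$.
\end{customthm}

\noindent Here $|D|$ is the Freudenthal compactification of the underlying graph, and the arborescences are topological spanning trees in the usual sense of~\cite{DK}. For tame digraphs, Theorem~\ref{thm:tame} thus replaces the pseudo-arborescences of Gollin and Heuer by genuine trees. For instance, every $k$-edge-connected locally finite graph has $k$ topological spanning trees such that, when they are oriented away from a given root, no two use an edge in the same direction.

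Our proof starts from Lov\'asz's proof~\cite{Lovasz} of the finite theorem, which grows the arborescences edge by edge subject to a cut condition. From Jo\'o~\cite{Joo} we take the tight and dangerous sets in the infinite setting, the use of edge-disjoint paths to a target vertex, and the treatment of limit stages. In his proof an infinite descending sequence of dangerous sets yields a ray, and hence a contradiction. We allow such sequences. We choose the dangerous sets strongly connected, contract them, and let the arborescences grow through them. A descending sequence of these sets then defines a direction of $D$, which is an end by the main theorem of~\cite{BM1}. To exclude circles through these ends, we let the arborescences take turns at growing by only one path at a time.

Section~\ref{sec:prelim} collects the terminology and the results that we use. In Section~\ref{sec:bags} we show how to reach a single vertex, and in Section~\ref{sec:colouring} we construct the edge sets of the arborescences. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:arcs}, and Theorem~\ref{thm:tame} in Section~\ref{sec:tame}.

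\section{Preliminaries}\label{sec:prelim}
\noindent We follow~\cite{Diestel} for standard notation. Our digraphs $D=(V,E)$ have no loops, but they may have parallel edges, which do not affect their ends. Paths and rays in digraphs are directed. An edge \emph{enters} a vertex set $Y$ if its head lies in $Y$ and its tail does not. The \emph{in-degree} of $Y$ is the number of edges that enter it. A vertex set is \emph{strongly connected} if the subdigraph that it induces is. We use the edge version of Menger's theorem only for finitely many paths, where the proof by augmenting paths works in every digraph.

An end $\omega$ \emph{lives in} each of the strong components $C(X,\omega)$. A \emph{vertex-direction} of $D$ is a map $f$ that chooses a strong component $f(X)$ of $D-X$ for every finite $X\subseteq V$, with $f(X')\subseteq f(X)$ for $X\subseteq X'$.

\begin{theorem}[{\cite[Theorem~2]{BM1}}]\label{thm:directions}
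For every vertex-direction $f$ of an infinite digraph $D$ there is a unique end $\omega$ of $D$ such that $f(X)=C(X,\omega)$ for all finite $X\subseteq V$.
\end{theorem}

The Hausdorff space $|D|$ of \cite[Section~3]{BM2} consists of the vertices, the ends, a unit interval for every edge, and further intervals called limit edges. Spanning subspaces contain no limit edges, so we describe only the topology induced on the other points. The basic neighbourhoods are as follows.
\begin{itemize}
\item For an inner point of an edge, they are the open intervals around it in that edge.
\item For a vertex $v$, they consist of $v$ and the half-open segments of length $\varepsilon$ at $v$ of all its incident edges.
\item For an end $\omega$, they are the sets $\hat C_\varepsilon(X,\omega)$ with $X\subseteq V$ finite. Such a set consists of the vertices and edges of $C=C(X,\omega)$, the ends that live in $C$, and the half-open segments of length $\varepsilon$ at $C$ of all the edges with exactly one endvertex in $C$.
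\end{itemize}
A \emph{circle} is a subspace homeomorphic to $S^1$. A \emph{directed arc} from $x$ to $y$, where $x$ and $y$ are vertices or ends, is an injective continuous map $\alpha\colon[0,1]\to|D|$ with $\alpha(0)=x$ and $\alpha(1)=y$ that traverses every edge it uses from tail to head.

The following variant of the directed jumping arc lemma from~\cite{BM2} gives the easy implication of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:jump}
Let $Y\subseteq V$ have finite in-degree. Every directed arc in a spanning subspace from a vertex outside $Y$ to a vertex in $Y$ traverses an edge that enters $Y$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the arc, and let $X$ be the set of endvertices of the edges entering $Y$. Every strong component of $D-X$ is contained in $Y$ or disjoint from $Y$. Let $\hat Y$ consist of $Y$ and the ends that live in components of the first kind. Every vertex or end has a neighbourhood whose vertices and ends lie all in $\hat Y$ or all outside $\hat Y$. The closed set of parameters that $\alpha$ maps to vertices or ends therefore splits into two closed sets $N_0\ni0$ and $N_1\ni1$, where $N_1=\alpha^{-1}(\hat Y)$. Let $t=\min N_1$ and $s=\max(N_0\cap[0,t])$. Between $s$ and $t$ the arc traverses a single edge, and this edge enters $Y$.
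\end{proof}

\section{Tight sets and bags}\label{sec:bags}
\noindent From now on let $D=(V,E)$ be a digraph with at least two vertices that is $k$-edge-connected from $r$. We shall give the colours $1,\dots,k$ to some of its edges, one edge at a time. The edges of colour $j$ will form the $j$th arborescence. At the same time we build a family of vertex sets, which we call \emph{bags}. In this section we describe the steps of this construction and show that any given vertex or bag can be reached in finitely many steps.

A \emph{state} is a partial colouring of $E$ together with a family of bags. The following notions all refer to the current state. An edge is \emph{free} if it has no colour. A vertex is \emph{$i$-covered} if it is $r$ or the head of an edge of colour $i$, and a vertex set is \emph{$i$-covered} if it contains such a vertex. A vertex or vertex set is \emph{covered} if it is $i$-covered for some $i$, and \emph{complete} if it is $i$-covered for all $i$. For $Y\subseteq V$ let
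\begin{align*}
\rho(Y)&=\text{the number of free edges that enter }Y,\\
p(Y)&=\text{the number of colours $i$ such that $Y$ is not $i$-covered}.
\end{align*}
We call $Y$ \emph{tight} if $\rho(Y)=p(Y)$. In particular, no free edge enters a complete tight set.

The \emph{cells} are $V$, the bags and the singletons. Under condition (A1) below, every cell $B$ with at least two vertices is partitioned by its \emph{children}, the maximal cells properly contained in $B$. A \emph{layer set of $B$} is a non-empty union of children of $B$. A state is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[label={\normalfont (A\arabic*)}]
\item The bags are subsets of $V\setminus\{r\}$ with at least two vertices. Any two bags are nested or disjoint, and every vertex lies in only finitely many bags.
\item Every bag is strongly connected, covered and tight.
\item Every layer set $Y$ of every cell satisfies $\rho(Y)\ge p(Y)$.
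\end{enumerate}
The state without coloured edges and without bags is admissible, since $D$ is $k$-edge-connected from $r$.

Consider an admissible state, and let $B$ be either $V$ or a complete bag. Let $H(B)$ be the digraph whose vertices are the children of $B$ and whose edges are the free edges between distinct children. We view the layer sets of $B$ also as vertex sets of $H(B)$. No free edge enters $B$, so $\rho(Y)$ is the in-degree of $Y$ in $H(B)$. A layer set of $B$ is \emph{$i$-dangerous} if it is tight and $i$-covered. There are two kinds of \emph{steps in $B$}.
\begin{itemize}
\item A \emph{colouring step} gives the colour $i$ to an edge of $H(B)$ that leads from an $i$-covered child to a child that is not $i$-covered, and that enters no $i$-dangerous layer set of $B$.
\item A \emph{bagging step} adds as a new bag a covered tight layer set $W\ne B$ of $B$ that avoids $r$, consists of at least two children, and is strongly connected in $H(B)$.
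\end{itemize}
Note that the tail of a newly coloured edge need not itself be $i$-covered. It only has to lie in an $i$-covered bag, inside which it will be reached later.

\begin{lemma}\label{lem:steps}
Every step preserves admissibility. An edge that receives colour $i$ in a step enters no cell that is $i$-covered just before this step.
\end{lemma}

\begin{proof}
In a bagging step the new bag is strongly connected in $D$, because it is strongly connected in $H(B)$ and its children are strongly connected. Every layer set after the step was a layer set before it. So the new state is admissible.

Now let an edge $e$ with head in the child $C$ of $B$ receive colour $i$. Every cell that $e$ enters is contained in $C$, and so it is not $i$-covered. For every subset of $C$ that contains the head of $e$, both $\rho$ and $p$ drop by one. Any bag that is not such a subset either avoids the head of $e$ or includes $B$, and then neither $\rho$ nor $p$ changes. Hence all bags remain tight.

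As $p$ never increases, it remains to check (A3) for the layer sets $Y$ that $e$ enters and that are not contained in $C$. These are layer sets of $B$. If $Y$ was not $i$-covered, then $\rho(Y)$ and $p(Y)$ both drop by one. Otherwise $Y$ was not tight, so we had $\rho(Y)>p(Y)$.
\end{proof}

Whenever a dangerous set prevents a colouring step, we can make a bagging step instead:

\begin{lemma}\label{lem:blocked}
Let $e$ be an edge of $H(B)$ whose head $C$ is not $i$-covered. If $e$ enters an $i$-dangerous layer set of $B$, then it enters one that is incomplete and can be added in a bagging step.
\end{lemma}

\begin{proof}
Let $Y$ be an $i$-dangerous layer set that $e$ enters. For every child $C'$ in $Y$, let $Y(C')$ be the layer set formed by the children that can reach $C'$ in $H(B)[Y]$. Every edge of $H(B)$ that enters $Y(C')$ also enters $Y$. Therefore
\[
p(Y)\le p(Y(C'))\le\rho(Y(C'))\le\rho(Y)=p(Y),
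\]
with equality throughout. So $Y(C')$ is $i$-dangerous, and every free edge that enters $Y$ enters $Y(C')$. This applies to $e$, so $C$ can reach every child $C'$ in $Y$ within $H(B)[Y]$.

It follows that $W=Y(C)$ is strongly connected in $H(B)$. As $p(W)=\rho(W)\ge1$, the set $W$ is incomplete; in particular, $r\notin W$ and $W\ne B$. Finally, $W$ consists of at least two children, since $W$ is $i$-covered and $C$ is not.
\end{proof}

\begin{lemma}\label{lem:reach}
Let $C$ be a child of $B$ that is not $i$-covered. There is a finite sequence of steps in $B$, using no colour other than $i$ and adding only incomplete bags, after which $C$ is an $i$-covered child of $B$.

Moreover, suppose that at the start all $i$-covered children of $B$ are complete, and let $K$ be their union. Then the first newly coloured edge has its tail in $K$, and no other newly coloured edge does.
\end{lemma}

\begin{proof}
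We first find edge-disjoint paths $P_1,\dots,P_k$ in $H(B)$, possibly trivial, such that $P_l$ leads from an $l$-covered child to $C$. Add to $H(B)$ new vertices $s,s_1,\dots,s_k$, one edge from $s$ to each $s_l$, and an edge from $s_l$ to every $l$-covered child. Consider a vertex set of this digraph that contains $C$ but not $s$, and let $Y$ be the layer set formed by the children in it. If $Y$ is $l$-covered, then some edge incident with $s_l$ enters our set. So its in-degree is at least $(k-p(Y))+\rho(Y)\ge k$. By Menger's theorem there are $k$ edge-disjoint paths from $s$ to $C$, and they yield the paths $P_l$.

We now use induction on the length of $P_i$. By passing to a final segment, we may assume that only the first vertex of $P_i$ is $i$-covered. If $P_i$ is trivial we are done. Otherwise let $e$ be its first edge. If $e$ enters no $i$-dangerous layer set of $B$, we colour it $i$ and delete it from $P_i$.

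If $e$ does enter such a set, we add as a bag the set $W$ provided by Lemma~\ref{lem:blocked}. We claim that $C\not\subseteq W$. Indeed, otherwise $P_l$ would enter $W$ for each of the $p(W)$ colours $l$ for which $W$ is not $l$-covered. These colours differ from $i$, and $e$ enters $W$ too. This gives $\rho(W)>p(W)$, contrary to the tightness of $W$.

So $C$ remains a child of $B$, and the new digraph $H(B)$ arises from the old one by contracting $W$. The paths $P_l$ become edge-disjoint walks, which we shorten to paths. As $W$ is $i$-covered and contains the head of $e$, we can replace $P_i$ by its final segment that starts at its last visit to $W$. In both cases $P_i$ has become shorter, which completes the induction.

In the situation of the `moreover' part, every $i$-dangerous layer set is complete at the start, so no free edge enters it. Hence the first step colours the first edge of $P_i$, whose tail lies in $K$. The rest of $P_i$ avoids $K$. It continues to do so, since the new bags are incomplete and therefore disjoint from $K$.
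\end{proof}

\section{Constructing the colouring}\label{sec:colouring}
\noindent In this section we first complete all the children of $V$, then all the children of the bags among them, and so on. In each of these cells one colour, its `focus', is treated with particular care.

Call a cell \emph{ready} if it is $V$ or a complete bag, and it contains only finitely many covered vertices and finitely many bags. In a transfinite sequence of steps, the state at a limit stage is the union of the earlier states.

\begin{lemma}\label{lem:process}
Let $B$ be a ready cell of an admissible state, and let $j$ be a colour. There is a well-ordered sequence of steps in $B$ that leads to an admissible state with the following properties.
\begin{enumerate}[label={\normalfont (P\arabic*)}]
\item All children of $B$ are complete, and those that are bags are ready.
\item Let the \emph{core} of $B$ be the union of those children that contain a vertex that was $j$-covered at the start. No step of the sequence has given colour $j$ to an edge with head in the core. At least one child in the core was already a child of $B$ at the start.
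\item The rest of $B$ is partitioned into layer sets of $B$, the \emph{blocks} of $B$. Every block is entered by exactly one edge of colour $j$, and this edge was coloured before all other edges of colour $j$ with head in that block.
\end{enumerate}
\end{lemma}

\begin{proof}
All steps will come from Lemma~\ref{lem:reach}. Hence a child that is complete remains a child, and no later step in $B$ colours an edge with head in it.

To \emph{clean up} $B$ means the following. As long as $B$ has an incomplete $j$-covered child, we pick one and make it complete by applying Lemma~\ref{lem:reach} once for each colour that it lacks. This gives colour $j$ to no edge, and every repetition reduces the number of incomplete $j$-covered children. So if this number is finite, cleaning up takes finitely many steps.

We begin by cleaning up $B$. Afterwards the $j$-covered children are complete, and their union is the core. The first child that we picked is still a child; if we picked none, then every $j$-covered child is. There is such a child, because $B$ is complete. Thus (P2) holds now, and it remains true.

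As long as $B$ has an incomplete child, we play a \emph{round}, as follows. If some covered vertices lie in incomplete children, let $C$ be the child containing the one of them that became covered first. Otherwise let $C$ be any incomplete child. We make $C$ $j$-covered by Lemma~\ref{lem:reach}, and then we clean up $B$. At the end of the round $C$ is contained in a complete child, and again all $j$-covered children are complete.

Let us show by induction that at every limit stage all covered children are complete and the state is admissible. Since rounds are finite, the induction hypothesis implies that at any earlier time only finitely many covered vertices lay in incomplete children. By our choice of $C$, each of them was in a complete child after finitely many further rounds. This proves the first claim. As bags are covered, every bag properly contained in $B$ now lies in a complete child, and nothing has changed there since this child was completed. So it remains to check (A3) for the layer sets $Y$ of $B$. Either $Y$ includes a complete child, and then $p(Y)=0$. Or $Y$ contains no covered vertex, and then all edges entering $Y$ are free, so $\rho(Y)\ge k$.

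Eventually all children of $B$ are complete. At any time the incomplete children together contained only finitely many covered vertices and bags, so (P1) holds.

Every round defines a block. Let $K$ be the union of the $j$-covered children at its start, let $K'$ be the corresponding union at its end, and let the block be $Z=K'\setminus K$. No edge with head in $Z$ received colour $j$ before or after this round. Every edge that received colour $j$ in this round has its head in $Z$ and its tail in $K'$. By Lemma~\ref{lem:reach}, precisely the first of these edges has its tail in $K$. This proves (P3).
\end{proof}

When we carry out the steps of Lemma~\ref{lem:process}, we say that we \emph{process $B$ with focus~$j$}. Starting from the state without coloured edges and without bags, we process $V$ with focus $1$. If a cell $B$ has been processed with focus $j$, then each of its children that is a bag is processed later on:
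\begin{itemize}
\item with focus $j$, if it lies in the core of $B$;
\item with focus $j+1$ (modulo $k$), if it lies in a block of $B$.
\end{itemize}
We do this in $\omega$ generations, taking the bags of each generation in some well-order. Thus all our steps are made in a well-ordered sequence.

Steps in a cell concern only edges and bags inside that cell, and all layer sets of a processed cell are complete. Hence the state is admissible whenever we start to process a cell. Once a cell has been processed, its children never change, and no further edge between them is coloured. In particular, (P3) remains true.

From now on, the children, the core and the blocks of a cell are those that it has after being processed. A \emph{branch} is an infinite sequence $V=B_0\supsetneq B_1\supsetneq\cdots$ in which every $B_{n+1}$ is a child of $B_n$.

\begin{lemma}\label{lem:focus}
For every branch $(B_n)_{n\in\N}$ and every colour $j$ there are infinitely many $n$ such that $B_n$ has focus $j$ and $B_{n+1}$ lies in a block of $B_n$.
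\end{lemma}

\begin{proof}
By our rule for the focus, it suffices to show that $B_{n+1}$ lies in a block of $B_n$ for infinitely many $n$. Suppose not. Then for all large $n$ the bag $B_{n+1}$ lies in the core of $B_n$, and all these bags have the same focus, say $j$. Let $c_n$ be the number of $j$-covered vertices in $B_n$, and let $d_n$ be the number of bags contained in $B_n$, both at the time when we start to process $B_n$. These numbers are finite, since $B_n$ is ready.

By (P2) we have $c_{n+1}\le c_n$. If equality holds, then $B_{n+1}$ is the only child in the core of $B_n$. By (P2) again, it was a child of $B_n$ from the start. So no step in $B_n$ added a bag contained in $B_{n+1}$, and $d_{n+1}<d_n$. Thus the pairs $(c_n,d_n)$ decrease lexicographically for all large $n$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:depth}
At the end of the construction the following assertions hold:
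\begin{enumerate}
\item every vertex lies in only finitely many bags, and every bag has been processed;
\item every vertex other than $r$ is the head of exactly one edge of each colour, and $r$ is the head of no coloured edge;
\item every bag is strongly connected and has finite in-degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some vertex $v$ lies in infinitely many processed bags. Then it lies in all the cells of a branch $(B_n)_{n\in\N}$. A path from $r$ to $v$ enters every $B_n$ with $n\ge1$, so one of its edges $e$ enters infinitely many of them. The head $h$ of $e$ lies in all the $B_n$. Let $e$ enter $B_m$. When we start to process $B_m$, this bag is complete and tight, so $e$ is not free. Hence $h$ is $j$-covered at this time, for some colour $j$. For every $n\ge m$ such that $B_n$ has focus $j$, the child $B_{n+1}$ contains $h$ and so lies in the core of $B_n$. This contradicts Lemma~\ref{lem:focus}.

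Consequently, for every bag or singleton $C$ there is a smallest processed cell that properly contains $C$. Then $C$ is one of its children. So $C$ is complete by (P1), and if it is a bag, it has been processed. This proves (i). It also proves (ii), because no step gives colour $j$ to an edge whose head is already $j$-covered.

Bags are strongly connected by (A2). When we start to process a bag, it contains only finitely many covered vertices and no free edge enters it. Every edge entering it therefore has one of these vertices as its head. As each of them is the head of at most $k$ coloured edges, (iii) follows.
\end{proof}

\section{Topological arborescences}\label{sec:arcs}
\noindent In this section we prove our main result:

\begin{mainresult}\label{thm:main}
For any digraph $D$ and any vertex $r$ of $D$ the following assertions are equivalent:
\begin{enumerate}
\item $D$ is $k$-edge-connected from $r$;
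\item $|D|$ contains $k$ edge-disjoint topological spanning arborescences rooted at~$r$.
\end{enumerate}
Moreover, the arborescences can be chosen so that they all contain the same ends, and each of these ends is finitely entered.
\end{mainresult}

\noindent We continue to work with the colouring and the bags from Section~\ref{sec:colouring}. First we determine the ends that we shall use. Then we show that every colour class is a limit of ordinary arborescences.

\begin{lemma}\label{lem:ends}
For every branch $(B_n)_{n\in\N}$ there is a unique end $\omega$ such that, for every finite $X\subseteq V$, we have $B_n\subseteq C(X,\omega)$ for all large $n$. Every $B_n$ with $n\ge1$ has the form $C(X,\omega)$, and $\omega$ is finitely entered. Distinct branches define distinct ends.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:depth}, every finite $X\subseteq V$ is disjoint from $B_n$ for all large $n$. These bags are strongly connected and nested, so they lie in one strong component $f(X)$ of $D-X$. The map $f$ is a vertex-direction, and Theorem~\ref{thm:directions} provides $\omega$.

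For $n\ge1$ let $X_n$ be the finite set of tails of the edges that enter $B_n$. Then $B_n$ is a strong component of $D-X$ for every finite set $X\supseteq X_n$ that avoids $B_n$, and hence $B_n=C(X,\omega)$. As every finite set avoids some $B_n$, the end $\omega$ is finitely entered. Two distinct branches contain disjoint bags $B_n$ and $B_n'$, so $X_n$ separates their ends.
\end{proof}

Let $\Omega'$ be the set of ends defined by branches. Let $T_j$ be the spanning subspace that consists of $V$, the ends in $\Omega'$ and the edges of colour $j$.

Fix a colour $j$. The \emph{parts} are $V$, the singletons, and the blocks of the cells with focus $j$. Since blocks are unions of children, any two sets that are parts or cells are nested or disjoint. For the same reason, if a block of a cell $B$ is properly contained in another block $Z$, then $B\subseteq Z$. Every vertex lies in only finitely many parts. By (P3) and Lemma~\ref{lem:depth}(ii), we have:
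\begin{itemize}
\item[$(*)$] Every part $Z$ other than $V$ and $\{r\}$ is entered by exactly one edge of colour $j$. This edge was coloured before all other edges of colour $j$ with head in $Z$.
\end{itemize}

We define partitions $\cP_n$ of $V$ into parts, as follows. Let $\cP_0=\{V\}$. To obtain $\cP_{n+1}$ from $\cP_n$, replace every class that has at least two vertices by the maximal parts properly contained in it. Note that $\{r\}\in\cP_n$ for all $n\ge1$. By Lemma~\ref{lem:focus}, an infinite descending sequence of parts lies between the cells of any branch. Therefore:
\begin{itemize}
\item[$(**)$] For every branch and every $n$, all but finitely many bags of the branch are contained in one class of $\cP_n$.
\end{itemize}
Let $A_n$ be the digraph on $\cP_n$ whose edges are the edges of colour $j$ between distinct classes.

\begin{lemma}\label{lem:quotient}
Every $A_n$ is an arborescence rooted at the class that contains $r$.
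\end{lemma}

\begin{proof}
We may assume that $n\ge1$. By $(*)$, every vertex of $A_n$ has in-degree $1$, except for $\{r\}$, which has in-degree $0$. So it suffices to show that there is no infinite sequence $e_1,e_2,\dots$ of edges of $A_n$, repetitions allowed, in which $e_{m+1}$ enters the class $Z_m$ that contains the tail of $e_m$. Suppose there is.

Say that a cell \emph{traps} the sequence if it contains both endvertices of $e_m$ for all large $m$. The cell $V$ does so. We claim that every cell $B$ that traps the sequence properly contains another such cell. These cells then lie on a branch, and by $(**)$ one of them is contained in a class of $\cP_n$. This is a contradiction, as every $e_m$ joins two distinct classes.

To prove the claim, let $B$ contain both endvertices of $e_m$ for all $m\ge m_0$. Choose $m\ge m_0$ so that $e_m$ was coloured first among these edges. In the step that coloured $e_m$, its tail lay in a $j$-covered cell $C$ that did not contain its head. So $C\subsetneq B$. By Lemma~\ref{lem:steps}, every edge of colour $j$ that enters $C$ was coloured before $e_m$. Hence no $e_l$ with $l\ge m_0$ enters $C$.

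The sets $C$ and $Z_m$ are nested, because they meet. Suppose that $C\subseteq Z_m$. As $r\notin Z_m$, some edge of colour $j$ with head in $Z_m$ was then coloured before $e_m$. By $(*)$ the same holds for $e_{m+1}$, contrary to the choice of $m$. Thus $Z_m\subsetneq C$, and so $C$ is a union of classes of $\cP_n$. Since no $e_l$ with $l>m$ enters $C$, it follows by induction on $l$ that $C$ contains both endvertices of each of these edges. So $C$ traps the sequence.
\end{proof}

A \emph{thread} is a sequence $Z_0\supseteq Z_1\supseteq\cdots$ with $Z_n\in\cP_n$ for all $n$. Every $x\in V\cup\Omega'$ has a thread $(Z_n(x))_{n\in\N}$. If $x$ is a vertex, then $Z_n(x)$ is the class that contains it. If $x$ is an end, then $Z_n(x)$ is the class provided by $(**)$ for its branch.

\begin{lemma}\label{lem:threads}
This defines a bijection between $V\cup\Omega'$ and the set of threads. The thread of a vertex $v$ is eventually $\{v\}$. For every $\omega\in\Omega'$ and every finite $X\subseteq V$ we have $Z_n(\omega)\subseteq C(X,\omega)$ for all large $n$.
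\end{lemma}

\begin{proof}
Every vertex lies in only finitely many parts. So the vertices correspond bijectively to the threads that are eventually a singleton. The thread of an end is not of this kind, since each of its classes includes a bag.

Consider a thread $(Z_n)_{n\in\N}$ that is not eventually a singleton. From $Z_1$ on, it is a strictly descending sequence of blocks. If $Z_{n+1}$ is a block of the cell $B$, where $n\ge1$, then $Z_{n+1}\subseteq B\subseteq Z_n$. These cells $B$ lie on a unique branch, and the end of this branch has the given thread. Every bag of this branch includes $Z_n$ for all large $n$. Hence no other branch gives rise to the same thread, and the last assertion follows from Lemma~\ref{lem:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii), and let $Y\subseteq V\setminus\{r\}$ be a non-empty set of finite in-degree. By Lemma~\ref{lem:jump}, each of the $k$ arborescences contains an edge that enters $Y$. So (i) holds.

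Now assume (i). The case $V=\{r\}$ is trivial, so we may use the subspaces $T_1,\dots,T_k$ defined above. They are edge-disjoint, and they have the same set $\Omega'$ of ends, all of which are finitely entered. We fix $j$ and show that $T_j$ is a topological spanning arborescence.

First we show that $T_j$ contains no circle. Let $z$ be an inner point of an edge $e$ of colour $j$, and choose $n$ so that $e$ is an edge of $A_n$. Deleting $e$ splits the tree $A_n$ into two components. We divide $T_j\setminus\{z\}$ into two sides accordingly. A point $x\in V\cup\Omega'$ goes to the side of $Z_n(x)$. Every edge other than $e$ goes to the common side of its endvertices, and each of the two segments of $e\setminus\{z\}$ goes to the side of its endvertex.

Both sides are open in $T_j$. This is clear at vertices and at inner points of edges. Given $\omega\in\Omega'$, choose a bag $B\subseteq Z_n(\omega)$ on its branch, and write $B=C(X,\omega)$ by Lemma~\ref{lem:ends}. Every vertex of $B$, and every end in $\Omega'$ that lives in $B$, has $Z_n(\omega)$ in its thread. So $\hat C_\varepsilon(X,\omega)\cap T_j$ lies on the side of $\omega$ if $\varepsilon$ is small enough.

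A circle in $T_j$ through $z$ would meet both sides and would remain connected when $z$ is deleted. Hence there is no such circle. So any circle in $T_j$ lies in $V\cup\Omega'$. But this subspace is totally disconnected: its vertices are isolated, and for every finite $X$ the set of its points that lie or live in a given strong component of $D-X$ is open and closed in it.

Second, given $x\in V\cup\Omega'$ with $x\ne r$, we construct a directed arc in $T_j$ from $r$ to $x$. Let $Q_n$ be the path in $A_n$ from the root to $Z_n(x)$. Contracting the classes of $\cP_n$ turns $Q_{n+1}$ into a walk in $A_n$ from the root to $Z_n(x)$, which must be $Q_n$. So the paths $Q_n$ induce a linear order on the non-empty countable set $F=\bigcup_n E(Q_n)$. Choose positive lengths $\ell(e)$ for $e\in F$ with sum $1$. Let $J_e\subseteq[0,1]$ be the open interval of length $\ell(e)$ that starts at $\sum_{f<e}\ell(f)$.

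Deleting from $[0,1]$ the intervals $J_e$ with $e\in E(Q_n)$ leaves disjoint closed intervals $I_n(Z)$, possibly single points, one for every class $Z$ on $Q_n$ and in the same order. If a class $Z'$ on $Q_{n+1}$ is contained in $Z$, then $I_{n+1}(Z')\subseteq I_n(Z)$. If an edge $e\in F$ has both its endvertices in $Z$, then $J_e\subseteq I_n(Z)$. The length of $I_n(Z)$ is at most $\sum_{e\in F\setminus E(Q_n)}\ell(e)$, which tends to $0$.

Let $\alpha$ map each $J_e$ linearly onto the interior of $e$, from tail to head. For every other $t\in[0,1]$ there is a unique thread $(Z_n)_{n\in\N}$ with $t\in I_n(Z_n)$ for all $n$. Let $\alpha(t)$ be the vertex or end with this thread, which exists by Lemma~\ref{lem:threads}. Then $\alpha(0)=r$ and $\alpha(1)=x$. The map $\alpha$ is injective, since the lengths of the intervals $I_n(Z)$ tend to $0$.

It remains to check that $\alpha$ is continuous at a parameter $t$ outside all the $J_e$. Let $U$ be a basic neighbourhood of $\alpha(t)$, and let $(Z_n)_{n\in\N}$ be the thread of $\alpha(t)$. By Lemma~\ref{lem:threads} we can choose $n$ so that either $Z_n=\{\alpha(t)\}$, or $U=\hat C_\varepsilon(X,\alpha(t))$ and $Z_n\subseteq C(X,\alpha(t))$. Then $U$ contains all edges inside $Z_n$, as well as all vertices and ends whose threads contain $Z_n$. So $\alpha$ maps $I_n(Z_n)$ into $U$. The at most two edges of $Q_n$ at $Z_n$ have an endvertex in $Z_n$, so $U$ includes a segment of each of them at this endvertex. Hence $\alpha$ maps a neighbourhood of $I_n(Z_n)$ into $U$.
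\end{proof}

\begin{proof}[Proof of Corollary~A]
The arborescences from Theorem~\ref{thm:main} contain no ends. In such a subspace the vertices form a closed discrete set, so every directed arc in it is a finite path. Hence they are ordinary arborescences.
\end{proof}

\begin{proof}[Proof of Corollary~B]
By \cite[Theorem~1]{AMM}, every $2k$-edge-connected multigraph $G$ has an orientation $D$ with $k$ edge-disjoint paths from any vertex to any other. Apply Theorem~\ref{thm:main} to $D$, with any root, to obtain $T_1,\dots,T_k$.

All the rays of an end $\omega$ of $D$ belong to the same end $\varphi(\omega)$ of $G$. For every finite $X$, the strong component $C(X,\omega)$ is contained in the component of $G-X$ in which $\varphi(\omega)$ lives. So if we extend $\varphi$ by the identity on vertices and edges, it maps $T_j$ continuously to the space $|G|$ as defined in \cite[Chapter~8]{Diestel}. The image is path-connected, and it lies in the closure of the spanning subgraph formed by the edges of $T_j$. As $|G|$ is Hausdorff, this image is arc-connected.
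\end{proof}

\section{Arborescences that contain all the ends}\label{sec:tame}
\noindent We start with a locally finite digraph in which the arborescences cannot all contain every end. Take a ray $r_0r_1\dots$ with all its edges doubled, and further vertices $v_n$ with the edges $v_nv_{n+1}$, $v_{n+1}v_n$ and $r_nv_n$ for all $n\in\N$. This digraph is $2$-edge-connected from $r_0$. Its only end is that of the ray $v_0v_1\dots$, and every directed arc from $r_0$ to this end uses all but finitely many of the edges $v_nv_{n+1}$. So two edge-disjoint topological spanning arborescences cannot both contain it.

For tame digraphs this problem does not arise:

\begin{mainresult}\label{thm:tame}
If a tame digraph $D$ is $k$-edge-connected from $r$, then $|D|$ contains $k$ edge-disjoint topological spanning arborescences rooted at $r$ each of which contains all the ends of $D$.
\end{mainresult}

Let us first justify the description of $|D|$ given in the introduction. A digraph $D$ as in the theorem is locally finite. For finite $X\subseteq V$, every strong component of $D-X$ that avoids $r$ is entered by some edge. So $D-X$ has only finitely many strong components, with finitely many edges between them. Hence $D$ has no limit edges, by \cite[Propositions~5.1 and~5.2]{BM1}. Every ray of the underlying graph has a tail in one of these components, so by Theorem~\ref{thm:directions} the two notions of end agree, and so do their neighbourhoods. Thus $|D|$ is the Freudenthal compactification of the underlying graph, and the arborescences in Theorem~\ref{thm:tame} are closed in it.

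For the proof we allow a third kind of step in a cell $B$. Let $e$ be an edge of $H(B)$ whose head is a covered singleton child, and which enters no tight layer set of $B$. A \emph{discarding step} declares that $e$ is no longer free, without colouring it. Such an edge enters no bag, and the only layer sets that it enters are layer sets of $B$. So discarding steps preserve admissibility. It remains true that every edge that is not free has a covered head.

\begin{lemma}\label{lem:tame}
Let $D$ be tame and $k\ge2$. If discarding steps are allowed, then the sequence of steps in Lemma~\ref{lem:process} can be chosen finite and so that $B$ has only finitely many children at its end.
\end{lemma}

\begin{proof}
We clean up $B$ as before. This ensures (P2), and afterwards the complete children are precisely the finitely many children in the core. Let $H'$ be the subdigraph of $H(B)$ induced by the other children.

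Let $X$ be the finite set of covered vertices in $B$. Every edge with head in $B\setminus X$ is free. In particular, no edge of $D-X$ enters $B$ or a complete child. So if a strong component of $D-X$ meets a child outside the core, then it is contained in the union of the children in a single strong component of $H'$. As $D$ is tame, only finitely many free edges enter strong components of $H'$. By (A3) each of these components is entered by at least one free edge, since it is not $j$-covered. Hence $H'$ has only finitely many strong components.

We view these components as layer sets, and enumerate them as $U_1,\dots,U_m$ so that all free edges between them lead from smaller to larger indices. We shall turn them into complete children in this order, and they will be the blocks of $B$. Suppose that $U=U_t$ is next. At this point all $j$-covered children are complete, and the finitely many free edges entering $U$ have their tails in complete children. No free edge enters a $j$-dangerous layer set, so we can give colour $j$ to one free edge $g$ that enters $U$.

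We now colour or discard the other free edges $e$ that enter $U$, one at a time and without using the colour $j$. Let $C$ be the child that contains the head of $e$, and let $\cY$ be the set of tight layer sets of $B$ that $e$ enters.

Suppose first that $\cY$ is empty. If $C$ is not covered, we give $e$ any colour other than $j$. If $C$ is covered, then it is a singleton, because bags are tight, and we discard $e$.

Now suppose that $\cY$ is not empty. For $Y,Y'\in\cY$, the set $Y\cap Y'$ includes $C$ and so is a layer set. Counting edges and colours gives
\[
\rho(Y\cup Y')+\rho(Y\cap Y')\le\rho(Y)+\rho(Y')=p(Y)+p(Y')\le p(Y\cup Y')+p(Y\cap Y').
\]
By (A3) it follows that $Y\cup Y'\in\cY$. Choose $Y\in\cY$ with $p(Y)$ minimum. Then $p(Y\cup Y')=p(Y)$ for all $Y'\in\cY$. So if $Y$ is not $i$-covered, then no set in $\cY$ is.

We claim that there is such a colour $i\ne j$. We have $p(Y)=\rho(Y)\ge1$, which suffices if $Y$ is $j$-covered. If it is not, then $Y$ includes $C$ but avoids the head of $g$. As $U$ is strongly connected in $H(B)$, some free edge inside $U$ enters $Y$, and so $p(Y)=\rho(Y)\ge2$. This proves the claim. Giving $e$ the colour $i$ is now a colouring step.

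In the end $\rho(U)=0$, and so $p(U)=0$ by (A3). If $U$ consists of more than one child, we add it as a bag. Now $U$ is a complete child, and $g$ is the only edge of colour $j$ with head in $U$. After $U_m$ has been treated, (P1) and (P3) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We may assume that $k\ge2$: if $k=1$, we double every edge and use one of the two arborescences obtained for the resulting tame digraph.

We carry out the construction of Section~\ref{sec:colouring}, processing every cell as in Lemma~\ref{lem:tame}. The proofs of Lemmas~\ref{lem:focus} and~\ref{lem:depth} apply as before. Indeed, discarded edges have covered heads, and for Lemma~\ref{lem:depth}(iii) every vertex now has finite in-degree. The arguments of Section~\ref{sec:arcs} then show that $T_1,\dots,T_k$ are edge-disjoint topological spanning arborescences.

It remains to show that every end $\omega$ lies in $\Omega'$. Let $R$ be a ray in $\omega$. Every processed cell has finitely many children, and each of these has finite in-degree. So if $R$ has a tail in a processed cell, then it has a tail in one of its children, which must be a bag. Starting from $V$, we obtain a branch each of whose cells contains a tail of $R$. The end defined by this branch is $\omega$.
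\end{proof}

\end{document}
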